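\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tu}{\widetilde u}
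\newcommand{\tm}{\widetilde m}
\newcommand{\tL}{\widetilde L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Anomalous localized resonance in the time domain]{Anomalous localized resonance in the time domain: the invisibility of sources and of nonlinear objects for electromagnetic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove superlensing and cloaking via anomalous localized resonance for the time-dependent Maxwell equations, in doubly complementary media whose shell obeys a causal dispersion law with no absorption at the working frequency. The limiting amplitude principle holds outside the device, and the elapsed time plays the role of the inverse of the loss. The device hides objects of finite size with an arbitrary constitutive law, which may be nonlinear and time dependent: a passive object scatters a vanishing fraction of the incident energy, all frequencies included. For the spherical lens we determine the exact range of this effect.
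\end{abstract}

\maketitle

\section{Introduction}

A negative-index metamaterial has negative permittivity and negative permeability in a band of frequencies. Lenses made of such materials were proposed by Veselago \cite{Veselago}, by Nicorovici, McPhedran, and Milton \cite{NMM}, and by Pendry \cite{Pendry}. When the loss $\delta$ of the material tends to $0$, the field may blow up near the lens while it converges elsewhere. This is anomalous localized resonance. Milton and Nicorovici \cite{MN} discovered that it hides dipoles lying within a critical distance of the lens.

Two forms of this cloaking have been studied since. A \emph{source} is called invisible if its exterior field tends to $0$ once its amplitude is rescaled to keep the dissipated power bounded; see \cite{ACKLM, KLSW, Ng-CALR, Alexopoulos}. For the Maxwell equations, Nguyen \cite{Ng} proved that in a doubly complementary medium this happens whenever the power blows up, and he found the critical radius $\sqrt{r_2r_3}$ for spherical devices. For an \emph{object}, no rescaling is involved. Bouchitt\'e and Schweizer \cite{BS} treated inclusions that shrink with $\delta$, and Bruno and Lintner \cite{BL} observed partial cloaking of finite bodies numerically. Nguyen \cite{Ng-O, Ng-3S} proved that linear objects of small, fixed cross section adjacent to the shell are cloaked.

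These theorems are time-harmonic. They do not say what an observer sees after a source is switched on. A negative-index material is necessarily dispersive, so the device is tuned at the working frequency only, whereas the switch excites every frequency. Yaghjian and Hansen \cite{YH} and Milton, Nicorovici, and McPhedran \cite{MNM} argued for the slab that a lossless lens at time $T$ should behave like a lens with loss $1/T$. McPhedran and Milton \cite[Section 5]{MM} called for a rigorous theory in the time domain, especially for sources that are turned on at a given time and supply constant power. The evolution problem is well posed \cite{NV}, but the long-time results that we know of concern planar interfaces, where variables separate; see \cite{GM, CHJ} and the survey \cite{CJ}. For a half-space at the critical frequency the answer is negative: the field grows linearly in time \cite{CHJ}.

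This paper gives a time-domain theory for doubly complementary media of arbitrary shape. Roughly speaking, we prove the following.
\begin{enumerate}
\item[$(i)$] Outside the device, the field converges as $t\to+\infty$ to the one predicted for a perfect lens (Theorem~\ref{thm-LAP}).
\item[$(ii)$] The mean power drawn by a source up to time $T$ is comparable to the power dissipated with loss $1/T$, up to a bounded term. A resonant source with a bounded power supply fades from view (Theorem~\ref{thm-power} and Corollary~\ref{cor}).
\item[$(iii)$] Near the shell there are regions in which \emph{every} passive object is invisible, in the sense that the total energy scattered up to time $T$ is $o(T)$. An active object of bounded power placed there is invisible at the working frequency (Theorem~\ref{thm-object} and Proposition~\ref{pro-tube}).
\item[$(iv)$] For the spherical lens, every point between the shell and the sphere of radius $\sqrt{r_2r_3}$ is the center of such a region, and no point beyond this sphere is (Theorem~\ref{thm-sphere}).
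\end{enumerate}
In $(iii)$ and $(iv)$ no equation is imposed inside the object. It may be nonlinear, have memory, or vary in time, and the estimate includes any harmonics that it generates.

There are two difficulties. First, the usual proof of a limiting amplitude principle requires regularity of the resolvent up to the real axis. Here the resolvent may blow up at the working frequency, and at other frequencies the shell need not even be elliptic. We avoid the resolvent by combining reciprocity with Huygens' principle, in the spirit of Lax and Phillips \cite{LP}, and by showing that the singular spectrum cannot be seen from outside the shell. Second, a nonlinear object has no frequency-domain description. We compare its field, by a relative energy estimate, with approximate solutions that vanish on the object. Such quiet zones are the principle of the active cloaks of Guevara Vasquez, Milton, and Onofrei \cite{GMO}; here the passive shell creates them by itself. Their construction uses Nguyen's reflections \cite{Ng-SM, Ng} and, for the sphere, an extrapolation in the degree of the multipoles.

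\section{Statements of the main results}\label{sect-statements}

Fix $\omega>0$ and open sets $\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset B_{R_0}\subset\R^3$ whose closures are smoothly diffeomorphic to a closed ball. Here $B_R(x)$ is the open ball of center $x$ and radius $R$, and $B_R=B_R(0)$. Set
\[
S=\Omega_2\setminus\bar\Omega_1\quad\text{(the shell)}\qquad\text{and}\qquad\Sigma=\Omega_3\setminus\bar\Omega_2 .
\]
We write $u=(E,H)$ for a field and $m=\operatorname{diag}(\varepsilon,\mu)$ for the medium at the frequency $\omega$. All material matrices below are real, symmetric, and block diagonal in this way. We assume that $m$ is bounded and piecewise $C^1$, uniformly negative in $S$, uniformly positive outside $S$, and equal to $I$ outside $B_{R_0}$. The regularity gives unique continuation \cite{NW, BCT}. Set
\[
\cM u=(i\nabla\times H,\,-i\nabla\times E)\qquad\text{and}\qquad L=i(\cM-\omega m).
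\]
The time-harmonic Maxwell system with current $J$ is $Lu=f$, where from now on $f=(-J,0)$. A solution is called radiating if it satisfies the Silver--M\"uller condition. For a diffeomorphism $\cT$ we set, block by block,
\[
\cT_*m=\frac{\nabla\cT\,m\,\nabla\cT^T}{\det\nabla\cT}\circ\cT^{-1}\qquad\text{and}\qquad\cT^*u=\nabla\cT^T\,u\circ\cT .
\]

\begin{definition}\label{def-DCM}
The medium $m$ is \emph{doubly complementary} if there are smooth diffeomorphisms $\cF:\bar S\to\bar\Sigma$ and $\cK:\bar\Omega_1\to\bar\Omega_3$ such that $\cF(x)=x$ on $\partial\Omega_2$, $\cK=\cF$ on $\partial\Omega_1$, and $\cF_*m=\cK_*m=m$ in $\Sigma$.
\end{definition}

This notion is due to Nguyen \cite{Ng}, in whose notation $\cK=\mathcal G\circ\cF$. \emph{We assume throughout that $m$ is doubly complementary.} The effective medium $\tm$ equals $\cK_*m$ in $\Omega_3$ and $m$ elsewhere. It is uniformly positive, and it coincides with $m$ outside $\Omega_2$. Let $\tL=i(\cM-\omega\tm)$, and let $\tu_g$ be the radiating solution of $\tL\tu_g=g$. The main example is the \emph{spherical lens}:
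\begin{equation}\label{lens}
\Omega_j=B_{r_j},\quad r_1r_3=r_2^2,\qquad
m=\frac{r_2^2}{r_1^2}I\ \text{ in }B_{r_1},\quad m=-\frac{r_2^2}{|x|^2}I\ \text{ in }S,\quad m=I\ \text{ elsewhere}.
\end{equation}
Here $\cF(x)=r_2^2x/|x|^2$, $\cK(x)=r_3x/r_1$, and $\tm=I$ in $\R^3$.

We next describe the dispersion. At a complex frequency $z$ the shell is given in Kramers--Kronig form,
\begin{equation}\label{KK}
m(x,z)=m_\infty(x)+\int_\R\frac{c(x,\xi)^2}{\xi^2-z^2}\,d\sigma(\xi).
\end{equation}
The matrix $m_\infty$ is bounded and uniformly positive, $\sigma$ is an even, finite, positive measure, and the matrix $c$ is even in $\xi$. Outside $S$ we set $c=0$ and $m_\infty=m$. We assume that $\sigma(\{\omega\})=0$,
\begin{equation}\label{lossless}
\operatorname*{ess\,sup}_{x\in S}\int_\R|c(x,\xi)|^2\big(1+|\xi-\omega|^{-2}\big)\,d\sigma(\xi)<+\infty,\qquad\text{and}\qquad m(\cdot,\omega)=m .
\end{equation}
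Thus the shell does not absorb at the frequency $\omega$, though it may absorb at all other positive frequencies. Every $m$ arises in this way, for instance from the Drude law $m_\infty=I$, $c^2=\omega^2(I-m)$, with $\sigma$ the Dirac mass at $0$.

Following Tip \cite{Tip} and Figotin and Schenker \cite{FS}, we write the evolution with an auxiliary field $p(x,\xi)\in\C^6$ on $S\times\R$. Let $\cH$ be the Hilbert space of states $U=(u,p)$ with
\[
\|U\|^2=\int_{\R^3}m_\infty u\cdot\bar u\,dx+\int_{S\times\R}|p|^2\,dx\,d\sigma ,
\]
so that $\frac12\|U\|^2$ is the total energy. Set $\iota g=(m_\infty^{-1}g,0)$ and
\begin{equation}\label{def-A}
A(u,p)=\Big(m_\infty^{-1}\Big(\cM u+\int cp\,d\sigma\Big),\ \xi p+cu\Big).
\end{equation}
On the domain $D(A)=\{\cM u\in L^2,\ \xi p\in L^2\}$ this operator is self-adjoint, since the terms containing $c$ are a bounded symmetric perturbation. The Maxwell equations with the law \eqref{KK} and a source $F(t)$, started from rest, are
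\begin{equation}\label{evolution}
\partial_tU+iAU=\iota F(t),\qquad U(0)=0 .
\end{equation}

Our first result concerns the field outside $\Omega_3$. We write $\|a\|_{BV}$ for the sum of $|a(0)|$ and the total variation of $a$.

\begin{theorem}\label{thm-LAP}
Let $J\in L^2$ vanish outside $B_{R_0}\setminus\Omega_2$, let $a:[0,+\infty)\to\C$ have bounded variation, and let $U=(u,p)$ solve \eqref{evolution} with $F(t)=a(t)e^{-i\omega t}f$. Then, for $R>0$,
\begin{equation}\label{LAP-1}
\sup_{t\ge0}\|u(t)\|_{L^2(B_R\setminus\Omega_3)}\le C_R\|a\|_{BV}\|J\|_{L^2}.
\end{equation}
Moreover, there is a time-independent field $u^s$, which vanishes if $\dive J=0$, such that
\begin{equation}\label{LAP-2}
u(t)-a(+\infty)e^{-i\omega t}\tu_f-u^s\to0\quad\text{in }L^2_{\loc}(\R^3\setminus\bar\Omega_3)\text{ as }t\to+\infty .
\end{equation}
\end{theorem}

A static term, due to the charges deposited by the switch, is present in vacuum as well. Theorem~\ref{thm-LAP} contains superlensing in the time domain: an object in $\cK^{-1}(\Omega_2)$ is eventually seen as its magnified image $\cK_*m$.

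The energy inside $\Omega_3$ can grow much faster than $t$. For $0<\delta\le1$, let $u_\delta$ be the radiating solution of $Lu_\delta+\omega\delta\one_Su_\delta=f$, which corresponds to the medium $m+i\delta I$ in $S$. The power studied in \cite{Ng}, and the mean power delivered by the source in \eqref{evolution}, are respectively
\[
\cP_\delta=\delta\|u_\delta\|^2_{L^2(S)}\qquad\text{and}\qquad\cQ(T)=\frac1{2T}\max_{0\le t\le T}\|U(t)\|^2 .
\]

\begin{theorem}\label{thm-power}
Let $J$ be as in Theorem~\ref{thm-LAP}, let $a\in L^1_{\loc}([0,+\infty))$, and let $F(t)=a(t)e^{-i\omega t}f$. For $T\ge1$, set $\alpha_T=T^{-1}\int_0^Ta$. Then
\begin{align}
|\alpha_T|^2\cP_{1/T}&\le C\big(\cQ(T)+|\alpha_T|^2\|J\|_{L^2}^2\big),\label{power-1}\\
\cQ(T)&\le C\big(\cP_{1/T}+\|J\|^2_{L^2}\big)\qquad\text{if }a\equiv1,\label{power-2}
\end{align}
with $C$ independent of $T$, $a$, and $J$.
\end{theorem}

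For $a\equiv1$, the quantities $\cQ(T)+\|J\|^2_{L^2}$ and $\cP_{1/T}+\|J\|_{L^2}^2$ are therefore comparable for all $T\ge1$. Since $\alpha_T\to a(+\infty)$ when $a$ has bounded variation, the two theorems give

\begin{corollary}\label{cor}
If $\cP_\delta$ is bounded as $\delta\to0$, then the source can run at constant amplitude with $\cQ$ bounded, and it is seen as in the effective medium. If $\cP_\delta$ is unbounded, then every amplitude of bounded variation for which $\cQ$ is bounded tends to $0$, and $u(t)$ tends to a static field in $L^2_{\loc}(\R^3\setminus\bar\Omega_3)$.
\end{corollary}

We now place an object in a compact set $D\subset\Sigma$ and illuminate it with the real source $F(t)=\Re(e^{-i\omega t}f)$. Only the field outside the object is recorded.

\begin{definition}\label{def-solution}
A \emph{solution outside $D$} is a weakly continuous map $U=(u,p):[0,+\infty)\to\cH$, with $U(0)=0$ and $u=0$ on $D$, such that
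\begin{equation}\label{weak}
\langle U(T),\Phi(T)\rangle=\int_0^T\big(\langle U,\partial_t\Phi+iA\Phi\rangle+\langle\iota F,\Phi\rangle\big)\,dt
\end{equation}
for all $T>0$ and all $\Phi\in C^1([0,T];\cH)\cap C([0,T];D(A))$ that vanish in a neighborhood of $D$ independent of $t$. The net energy released by the object is
\[
\cW(t)=\frac12\|U(t)\|^2-\Re\int_0^t\langle\iota F,U\rangle\,ds,\qquad\text{and we set}\quad\cW^*(T)=\sup_{0\le t\le T}\cW(t)\ge0 .
\]
The object is \emph{passive} if $\cW^*\equiv0$.
\end{definition}

Identity \eqref{weak} says only that the Maxwell equations hold away from $D$. It is satisfied by finite-energy fields in the presence of conductors, dispersive or nonlinear dielectrics, bodies moving inside $D$, or antennas. Our estimates apply to every such field; we do not discuss existence for particular nonlinear laws. The cloaked regions are described by the following stationary property.

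\begin{definition}\label{def-quiet}
Let $0<\beta<1/2$. A compact set $D\subset\Sigma$ is \emph{quiet of order $\beta$} if there is $C>0$ with the following property. For every $T\ge1$ and every $w\in L^2(\Omega_3)$ with $\tL w=0$, there is a field $v$ in $\Sigma$ such that
\[
v=w\text{ near }D,\qquad v=0\text{ near }\partial\Omega_3,\qquad
\|v\|_{L^2(\Sigma)}+T\|Lv\|_{L^2(\Sigma)}\le CT^\beta\|w\|_{L^2(\Omega_3)} .
\]
\end{definition}

Let $u^0$ be the field in the non-dispersive effective medium with no object: $\tm\partial_tu^0+i\cM u^0=F$ and $u^0(0)=0$. For the spherical lens, $u^0$ is the field of the source in empty space. If $\tu_f$ has a nonzero far field, then $\|u^0(T)\|^2_{L^2}$ is of order $T$.

\begin{theorem}\label{thm-object}
Let $D$ be quiet of order $\beta$, let $J\in L^2$ vanish outside $B_{R_0}\setminus\Omega_3$, and let $U=(u,p)$ be a solution outside $D$. For $T\ge1$ and $R>0$,
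\begin{gather}
\|u(T)-u^0(T)\|^2_{L^2(\R^3)}\le C\big(T^{2\beta}\|J\|^2_{L^2}+\cW^*(T)\big),\label{object-1}\\
\Big\|\frac2T\int_0^Te^{i\omega t}u(t)\,dt-\tu_f\Big\|^2_{L^2(B_R\setminus\Omega_3)}\le C_RT^{2\beta-1}\Big(\|J\|^2_{L^2}+\frac{\cW^*(T)}T\Big),\label{object-2}
\end{gather}
where the constants are independent of $T$, $J$, and $U$, hence of the object.

Suppose in addition that the object is a linear material of the form \eqref{KK}, with its own measurable $m_\infty$ and $c$ and its own $\sigma$, and with $\int|c|^2d\sigma$ bounded in $D$. Then there is a time-independent field $u^s$ such that
\begin{equation}\label{object-3}
u(t)-\Re(e^{-i\omega t}\tu_f)-u^s\to0\quad\text{in }L^2_{\loc}(\R^3\setminus\bar\Omega_3)\text{ as }t\to+\infty .
\end{equation}
\end{theorem}

The norm in \eqref{object-1} is taken over the whole space, so it counts everything scattered up to time $T$. For a passive object this is a fraction $O(T^{2\beta-1})$ of the emitted energy. Estimate \eqref{object-2} also covers active objects. A source in $D$ with any dependence on space and time and with $\cW^*(T)=O(T)$, for example a source of constant power, is invisible to a detector tuned to $\omega$.

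Quiet sets exist in general devices. The geometry of the next result is the one found by Nguyen \cite{Ng-3S} for linear objects in the time-harmonic regime.

\begin{proposition}\label{pro-tube}
Assume that $m$ is Lipschitz in $\Sigma$, let $\Gamma\subset\partial\Omega_2$ be a smooth, simple, closed curve, and let $0<\beta<1/2$. There is $\rho>0$ such that every compact subset of $\{x\in\Sigma:\dist(x,\Gamma)<\rho\}$ is quiet of order $\beta$.
\end{proposition}

For the spherical lens the object need not be close to the shell. Set
\[
r_*=\sqrt{r_2r_3}\qquad\text{and}\qquad\beta_*(r)=\frac{\ln(r/r_2)}{\ln(r_3/r_2)},\qquad\text{so that }\beta_*(r_*)=\frac12 .
\]

\begin{theorem}\label{thm-sphere}
Consider the spherical lens \eqref{lens}.
\begin{enumerate}
\item Let $r_2<|x_0|<r_*$ and $\beta_*(|x_0|)<\beta<1/2$. There is $\rho>0$, depending only on $r_2$, $r_3$, $|x_0|$, and $\beta$, such that $\bar B_\rho(x_0)$ is quiet of order $\beta$.
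\item Let $D\subset B_{r_3}\setminus\bar B_{r_*}$ be the closure of a nonempty smooth open set, and let the object carry the Ohmic current $\gamma E$ with $\gamma>0$. Let $J$ be as in Theorem~\ref{thm-object}, with $\tu_f\not\equiv0$ in $B_{r_3}$. Then
\[
\liminf_{T\to+\infty}\ T^{-1}\|u(T)-u^0(T)\|^2_{L^2(\R^3\setminus B_{R_0})}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The radius $\rho$ does not depend on $\omega$. After a dilation, a passive object of any size is therefore hidden, at any prescribed frequency, by a sufficiently large lens that does not touch it. The threshold $\beta_*(|x_0|)$ is optimal (Remark~\ref{rem-sharp}). We do not claim that every compact subset of $B_{r_*}\setminus\bar B_{r_2}$ is quiet.
\end{remark}

The paper is organized as follows. Section~\ref{sect-pre} contains the tools for the evolution problem. Theorems~\ref{thm-LAP} and \ref{thm-power} are proved in Section~\ref{sect-source}, Theorem~\ref{thm-object} and Proposition~\ref{pro-tube} in Section~\ref{sect-object}, and Theorem~\ref{thm-sphere} in Section~\ref{sect-sphere}.

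\section{Preliminaries}\label{sect-pre}

A norm without subscript is that of $\cH$ or of $L^2(\R^3)$. Since $R_0$ can be increased, it suffices to prove the local statements of Section~\ref{sect-statements} in $B_{R_0}$.

Until the end of Lemma~\ref{lem-strong}, $A$ is any operator of the form \eqref{def-A} with $c=0$ and $m_\infty=m$ outside $\Omega$, where $\Omega$ is $\Omega_2$ or $\Omega_3$. This covers the device, the device together with a linear object, and the operator $\widetilde A=\tm^{-1}\cM$ of the effective medium. Set
\begin{equation}\label{def-G}
G(t)=\int_0^te^{-i\omega s}e^{-i(t-s)A}\,ds,\qquad\text{so that}\quad\|G(t)\|\le t,\quad i(A-\omega)G(t)=e^{-i\omega t}-e^{-itA}.
\end{equation}
The solution of \eqref{evolution} with $F=e^{-i\omega t}g$ is $G(t)\iota g$.

We use two antiunitary symmetries. The map $\cC(u,p)=(\bar u,-\bar p(x,-\xi))$ commutes with $iA$, and we set $\Re U=(U+\cC U)/2$. Next, write $(E,H)^\dagger=(E,-H)$. The time reversal $\Theta(u,p)=(\bar u^\dagger,\bar p^\dagger)$ commutes with $A$. Hence the symmetric bilinear form $[U,V]=\langle U,\Theta V\rangle$ satisfies
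\begin{equation}\label{reciprocity}
[\varphi(A)U,V]=[U,\varphi(A)V]\quad\text{for bounded Borel }\varphi,\qquad\text{and}\qquad[U,\iota g]=\int u\cdot g^\dagger .
\end{equation}

The first lemma turns a radiating solution into a solution of finite energy.

\begin{lemma}\label{lem-Huygens}
Let $W=(w,p)$ be locally in $D(A)$, with $w$ radiating and $i(A-\omega)W=\iota g$, where $g\in L^2$ vanishes outside $B_{R_0}$. There is $V\in C^1([0,+\infty);\cH)\cap C([0,+\infty);D(A))$ such that
\begin{gather*}
\partial_tV+iAV=e^{-i\omega t}\iota g,\qquad V(t)=e^{-i\omega t}W\ \text{ in }B_{R_0+2+t},\\
\|V(t)\|_{L^2(\R^3\setminus B_{R_0})}\le C\sqrt{1+t}\ \|w\|_{L^2(B_{R_0+1}\setminus B_{R_0})} .
\end{gather*}
Outside $B_{R_0}$, $V$ depends only, and linearly, on the restriction of $w$ to that set. In particular,
\begin{equation}\label{Huygens}
G(t)\iota g=V(t)-e^{-itA}V(0).
\end{equation}
\end{lemma}

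\begin{proof}
Fix a smooth $\chi$ that vanishes near $\bar B_{R_0}$ and equals $1$ near $\R^3\setminus B_{R_0+1}$, and let $h=-(\Delta+\omega^2)(\chi w)$. Then $h$ is supported in a fixed compact subset of $B_{R_0+1}$, and $\|h\|\le C\|w\|_{L^2(B_{R_0+1}\setminus B_{R_0})}$ by interior estimates. The Cartesian components of $w$ satisfy the Sommerfeld condition \cite[Chapter 6]{CK}, so $\chi w$ is the convolution of $h$ with $e^{i\omega|x|}/(4\pi|x|)$.

Fix a smooth $\zeta$ that vanishes on $(-\infty,-2R_0-4]$ and equals $1$ on $[-2R_0-3,+\infty)$. For $|x|>R_0+1$, set
\[
y(t,x)=\int\zeta(t-|x-x'|)\frac{e^{-i\omega(t-|x-x'|)}}{4\pi|x-x'|}h(x')\,dx',\qquad v=\frac1{2\omega^2}\cM(i\partial_t+\cM)y .
\]
Since $y$ solves the wave equation and $\cM^3=-\Delta\cM$, we have $(i\partial_t-\cM)v=0$. For $|x|<R_0+2+t$ we have $y=e^{-i\omega t}w$, and hence $v=e^{-i\omega t}w$ because $\cM w=\omega w$. Moreover, $|v|\le C\|h\|/|x|$, and $v=0$ for $|x|>3R_0+5+t$. Take $V=e^{-i\omega t}W$ in $B_{R_0+2}$ and $V=v$ elsewhere.
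\end{proof}

We need a local compactness estimate. For $v\in L^2(\R^3;\C^6)$, with the divergence taken block by block,
\begin{equation}\label{divcurl}
\|v\|\le C\big(\|\cM v\|_{\dot H^{-1}}+\|\dive(m_\infty v)\|_{\dot H^{-1}}\big).
\end{equation}
Indeed, let $v_1$ and $v_2$ be the solenoidal and gradient parts of $v$. Then $\|v_1\|=\|\cM v\|_{\dot H^{-1}}$ and $|\int m_\infty v\cdot\bar v_2|\le\|\dive(m_\infty v)\|_{\dot H^{-1}}\|v\|$, and \eqref{divcurl} follows from the positivity of $m_\infty$. The embedding $\mathcal I:L^2(B_R)\to\dot H^{-1}(\R^3)$ belongs to the Schatten class $\mathfrak S_4$, since the kernel $1/(4\pi|x-x'|)$ of $\mathcal I^*\mathcal I$ is square integrable on $B_R\times B_R$.

The operator $A$ may have singular spectrum, but the corresponding states are confined.

\begin{lemma}\label{lem-singular}
Every state in the singular subspace of $A$ that is orthogonal to $\ker A$ vanishes in $\cO=\R^3\setminus\bar\Omega$.
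\end{lemma}

\begin{proof}
By density, it suffices to consider the range of $\Pi=\one_N(A)$, where $N$ is a compact set of Lebesgue measure zero contained in $(0,+\infty)$ or in $(-\infty,0)$.

\emph{Step 1: generalized eigenfunctions.} For $\chi\in C_c^\infty(\cO)$, let $K_\chi\Phi$ be $\chi$ times the field component of $\Pi\Phi$. Let $\chi'\in C_c^\infty(\cO)$ equal $1$ on the support of $\chi$. Since $\Pi\Phi$ lies in the range of $A$,
\[
\cM K_\chi\Phi=\chi mK_{\chi'}A\Pi\Phi+(\cM\chi-\chi\cM)K_{\chi'}\Phi,\qquad\dive(mK_\chi\Phi)=\nabla\chi\cdot mK_{\chi'}\Phi .
\]
The operators $A\Pi$ and $\cM\chi-\chi\cM$ are bounded. By \eqref{divcurl} and $\mathcal I\in\mathfrak S_4$, we get $K_\chi\in\mathfrak S_4$ for every $\chi$. Using this for $K_{\chi'}$ in the same identities shows that $K_\chi$ is a Hilbert--Schmidt operator.

Fix $\Phi=\Pi\Phi$, and let $\varrho$ be its spectral measure. The map $\varphi\mapsto\varphi(A)\Phi$ is an isometry from $L^2(\varrho)$ into $\cH$, so its composition with each $K_\chi$ has a square integrable kernel. Hence there are fields $\phi_\lambda$ in $\cO$, with $\int\|\phi_\lambda\|^2_{L^2(K)}d\varrho<+\infty$ for compact $K\subset\cO$, such that $\varphi(A)\Phi=\int\varphi(\lambda)\phi_\lambda\,d\varrho(\lambda)$ in $\cO$. Comparing $\varphi$ with $\lambda\varphi$ and using a countable dense family of test fields, we obtain $\cM\phi_\lambda=\lambda m\phi_\lambda$ in $\cO$ for $\varrho$-almost every $\lambda$.

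\emph{Step 2: they vanish.} Fix a Cartesian component $\phi_\lambda^j$ and a spherical harmonic $Y$ of degree $n$. For $r>R_0$, the function $y_\lambda(r)=r\int_{\mS^2}\phi^j_\lambda(r\hat x)\bar Y(\hat x)\,d\hat x$ solves $y''+(\lambda^2-n(n+1)r^{-2})y=0$. Therefore
\[
y_\lambda(r)=\sum_\pm a_\pm(\lambda)e^{\pm i\lambda r}\big(1+O(1/r)\big),\qquad|a_\pm(\lambda)|\le C\|\phi_\lambda\|_{L^2(B_{R_0+1}\setminus B_{R_0})},
\]
uniformly in $\lambda\in N$. Let $\kappa$ be the sum of the finite measure $a_+\varrho$ and of the image of $a_-\varrho$ under $\lambda\mapsto-\lambda$. Since $\Phi\in\cH$, the function $\int y_\lambda\,d\varrho$ is in $L^2(R_0,+\infty)$. Hence $\widehat\kappa(r)=\int e^{i\lambda r}d\kappa$ is in $L^2(0,+\infty)$.

Choose $h\in L^2(\R)$ with $\widehat h=\widehat\kappa$ on $(0,+\infty)$. The Fourier transform of the finite measure $(1-i\lambda)^{-1}(\kappa-h\,d\lambda)$ is $\int_0^\infty e^{-s}(\widehat\kappa-\widehat h)(r+s)\,ds$, which vanishes for $r>0$. By the F. and M. Riesz theorem, this measure is absolutely continuous, and then so is $\kappa$. But $\kappa$ is carried by the null set $N\cup(-N)$, so $\kappa=0$. Since $N$ and $-N$ are disjoint, $a_\pm=0$ almost everywhere. As $j$ and $Y$ are arbitrary, $\phi_\lambda=0$ outside $B_{R_0}$ for almost every $\lambda$. Unique continuation gives $\phi_\lambda=0$ in the connected set $\cO$.
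\end{proof}

Let $\Pi_0$ be the projection onto $\ker A$, and let $\cH_*$ be the sum of $\ker A$ and the absolutely continuous subspace. By Lemma~\ref{lem-singular}, $\iota g\in\cH_*$ whenever $g=0$ in $\Omega$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
e^{-itA}Y\rightharpoonup\Pi_0Y\quad\text{as }t\to+\infty,\qquad\text{for }Y\in\cH_* .
\end{equation}

\begin{lemma}\label{lem-strong}
Let $(u(t),p(t))=G(t)\iota f$. Suppose that, for some fields $u^\omega$ and $u^s$, the difference $e(t)=u(t)-e^{-i\omega t}u^\omega-u^s$ is bounded in $L^2(B_{R_0}\setminus\Omega_3)$ and tends weakly to $0$ as $t\to+\infty$. Then $e(t)\to0$ in $L^2_{\loc}(B_{R_0}\setminus\bar\Omega_3)$.
\end{lemma}

\begin{proof}
We work in $B_{R_0}\setminus\bar\Omega_3$. By \eqref{def-G}, $\cM u(t)$ is bounded in $L^2$. So is $\cM e(t)$, since $e^{-i\omega t}u^\omega+u^s$ is the weak limit of $u(t+2\pi k/\omega)$ as $k\to+\infty$. Since $\partial_t\dive(mu)=e^{-i\omega t}\dive f$, the distribution $\dive(me(t))$ is periodic in $t$. It tends to $0$, so it vanishes. Now apply \eqref{divcurl} to $\chi e(t)$, where $\chi$ is a cut-off function, and use the compactness of $\mathcal I$.
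\end{proof}

We return to the device. For a field $w\in H_{\loc}(\curl,\R^3)^2$, set $\widehat w=\big(w,-cw/(\xi-\omega)\big)$. By \eqref{lossless}, the second component has norm at most $C\|w\|_{L^2(S)}$, and $\widehat w$ is locally in $D(A)$. By evenness, $\int c^2(\xi-\omega)^{-1}d\sigma=\omega(m-m_\infty)$. Hence
\begin{equation}\label{lift}
i(A-\omega)\widehat w=\iota(Lw).
\end{equation}

We also recall the change of variables formula (see \cite[Lemma 3.3]{Ng})
\begin{equation}\label{change}
(\cM-\omega m)\cT^*z=\det\nabla\cT\,(\nabla\cT)^{-1}\big((\cM-\omega\cT_*m)z\big)\circ\cT .
\end{equation}
The tangential trace of $\cT^*z$ on a boundary depends only on that of $z$ and on the restriction of $\cT$ to this boundary. Thus, if $\tL z=0$ in $\Omega_3$, the field
\[
\mathcal Rz=\cF^*z\ \text{ in }S,\qquad\mathcal Rz=\cK^*z\ \text{ in }\Omega_1
\]
solves $L\mathcal Rz=0$ in $\Omega_2$ and has the same tangential traces as $z$ on $\partial\Omega_2$. For $g\in L^2$ vanishing outside $B_{R_0}\setminus\Omega_3$, let $w_g$ equal $\tu_g$ outside $\Omega_2$ and $\mathcal R\tu_g$ in $\Omega_2$. This is the solution constructed in \cite{Ng-SM}: it is radiating, $Lw_g=g$, and $\|w_g\|_{L^2(B_R)}\le C_R\|g\|$. If $f$ vanishes outside $B_{R_0}\setminus\Omega_2$, Lorentz reciprocity in the medium $\tm$ gives
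\begin{equation}\label{Lorentz}
\int f\cdot w_g^\dagger=\int f\cdot\tu_g^\dagger=\int\tu_f\cdot g^\dagger .
\end{equation}

We end this section with three facts on $u_\delta$ from \cite[Theorem 2.1 and the proof of Lemma 3.1]{Ng}:
\begin{gather}
\omega\delta\|u_\delta\|^2_{L^2(S)}\le\Re\int f\cdot\bar u_\delta,\qquad
\|u_\delta\|_{L^2(B_R)}\le C_R\big(\|u_\delta\|_{L^2(S)}+\|J\|\big),\label{loss-1}\\
\|u_\delta\|_{L^2(B_R\setminus\Omega_3)}\le C_R\|J\| .\label{loss-2}
\end{gather}
The estimates \eqref{loss-1} do not use complementarity, and they give $\delta\|u_\delta\|_{L^2(S)}\le C\|J\|$. Then \eqref{loss-2} also follows from the reciprocity relation $\int u_\delta\cdot g^\dagger=\int(f-\omega\delta\one_Su_\delta)\cdot w_g^\dagger$.

\section{Proof of Theorems~\ref{thm-LAP} and \ref{thm-power}}\label{sect-source}

\subsection{Proof of Theorem~\ref{thm-LAP}}
Assume first that $a\equiv1$, so that $U(t)=G(t)\iota f$. The equation $Lu=f$ need not have a solution, so we exchange the source and the observer. Let $g\in L^2$ vanish outside $B_{R_0}\setminus\Omega_3$, and let $V_g$ be given by Lemma~\ref{lem-Huygens} for $W=\widehat w_g$. Then $\|V_g(0)\|\le C\|g\|$. By \eqref{reciprocity}, \eqref{Huygens}, and \eqref{Lorentz},
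\begin{equation}\label{key}
\int u(t)\cdot g^\dagger=[\iota f,G(t)\iota g]=e^{-i\omega t}\int\tu_f\cdot g^\dagger-[e^{-itA}\iota f,V_g(0)] .
\end{equation}
The right-hand side is bounded by $C\|J\|\|g\|$, which proves \eqref{LAP-1}.

Since $f=0$ in $\Omega_2$, we have $\iota f\in\cH_*$. By \eqref{RL}, the last term of \eqref{key} tends to $-[\Pi_0\iota f,V_g(0)]$. This bounded linear form in $g$ can be written $\int u^s\cdot g^\dagger$. Thus \eqref{LAP-2} holds weakly, and it holds strongly by Lemma~\ref{lem-strong}.

The electric field of a state in $\ker A$ is curl free in the simply connected set $\R^3\setminus\bar\Omega_2$. It is therefore the restriction of the gradient of a function in $H^1_{\loc}(\R^3)$. If $\dive J=0$, it follows that $\Pi_0\iota f=0$, and $u^s=0$.

For a general $a$, extended by $0$ to $t<0$, we have $U(t)=\int_{[0,t]}e^{-i\omega s}G(t-s)\iota f\,da(s)$. The conclusions follow from the case $a\equiv1$ by dominated convergence; the static field is multiplied by $\int e^{-i\omega s}da(s)$. \qed

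\subsection{Proof of Theorem~\ref{thm-power}}
Set $\delta=1/T$ and $b=\|u_\delta\|_{L^2(S)}+\sqrt T\|J\|$. Then $b^2/T$ is comparable to $\cP_{1/T}+\|J\|^2$. By \eqref{lift},
\begin{equation}\label{lift-delta}
i(A-\omega)\widehat u_\delta=\iota f-\omega\delta\,\iota(\one_Su_\delta).
\end{equation}
Let $V$ be given by Lemma~\ref{lem-Huygens} for $\widehat u_\delta$. By \eqref{loss-1} and \eqref{loss-2}, $\|V(t)\|\le Cb$ for $t\le T$. If $a\equiv1$, then \eqref{Huygens} gives
\[
U(t)=V(t)-e^{-itA}V(0)+\omega\delta\,G(t)\iota(\one_Su_\delta).
\]
Hence $\|U(t)\|\le Cb$ for $t\le T$, which is \eqref{power-2}.

For a general $a$, set $\alpha=\alpha_T$, $M=\max_{t\le T}\|U(t)\|$, and
\[
X=\alpha\widehat u_\delta,\qquad Y=\frac{e^{i\omega T}U(T)}T,\qquad Z=\frac1T\int_0^Te^{i\omega t}U(t)\,dt .
\]
Integrating \eqref{evolution}, we find that $Z\in D(A)$ and $\alpha\iota f=i(A-\omega)Z+Y$. In particular, $\Re\langle Z,\alpha\iota f\rangle=\Re\langle Z,Y\rangle$. By finite speed of propagation in vacuum, $Y$ and $Z$ vanish outside $B_{R_0+T}$. On this ball, the norm of $X$ is at most $|\alpha|\|V(T)\|\le C|\alpha|b$. Using \eqref{loss-1}, moving $i(A-\omega)$ from $Z$ to $X$, and applying \eqref{lift-delta}, we obtain
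\begin{align*}
\frac\omega T|\alpha|^2\|u_\delta\|^2_{L^2(S)}\le\Re\langle\alpha\iota f,X\rangle
&=\Re\Big(\langle Y,X\rangle-\langle Z,Y\rangle+\frac\omega T\langle Z,\alpha\,\iota(\one_Su_\delta)\rangle\Big)\\
&\le\frac{CM}T\big(|\alpha|b+M\big).
\end{align*}
It follows that $|\alpha|^2b^2\le C(M^2+|\alpha|^2T\|J\|^2)$, which implies \eqref{power-1}. \qed

\begin{remark}
Corollary~\ref{cor} is unchanged if $\cQ$ is computed with the physical state $\Re U$. Indeed, $\one_{(-\infty,\omega/2]}(A)G(t)$ is uniformly bounded and $\cC$ reverses the spectrum. Hence $\|\Re U(t)\|=\|U(t)\|/\sqrt2+O(1)$ when $a$ has bounded variation.
\end{remark}

\section{Proof of Theorem~\ref{thm-object} and Proposition~\ref{pro-tube}}\label{sect-object}

\subsection{Proof of Theorem~\ref{thm-object}}
Let $g\in L^2$ vanish outside $B_{R_0}\setminus\Omega_3$, and let $T\ge1$. Let $v$ be given by Definition~\ref{def-quiet} for $w=\tu_g$, and set
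\[
w_{g,T}=w_g-\one_\Sigma v-\one_S\cF^*v .
\]
The fields $v$ and $\cF^*v$ have the same tangential traces on $\partial\Omega_2$, and they vanish near $\partial\Omega_3$ and $\partial\Omega_1$, respectively. Hence $w_{g,T}\in H_{\loc}(\curl,\R^3)^2$. It vanishes near $D$ and equals $\tu_g$ outside $\Omega_3$. By \eqref{change},
\begin{equation}\label{quasi}
Lw_{g,T}=g+h_{g,T},\qquad\|w_{g,T}\|_{L^2(\Omega_3)}+T\|h_{g,T}\|\le CT^\beta\|g\|,
\end{equation}
where $h_{g,T}$ vanishes near $D$ and outside $\Omega_3$. Let $V_{g,T}$ be given by Lemma~\ref{lem-Huygens} for $\widehat w_{g,T}$. It vanishes near $D$ at all times, and
\begin{equation}\label{V-bounds}
\|V_{g,T}(0)\|\le CT^\beta\|g\|,\qquad\|V_{g,T}(t)\|\le C\sqrt T\|g\|\quad\text{for }t\le T .
\end{equation}

\emph{Step 1: proof of \eqref{object-1}.} Set $V=\Re V_{f,T}$ and $h(t)=\Re(e^{-i\omega t}h_{f,T})$, so that $\partial_tV+iAV=\iota(F+h)$. The definition of $\cW$, the energy identity for $V$, and \eqref{weak} with $\Phi=V$ give
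\begin{align*}
\tfrac12\|U(t)\|^2&=\cW(t)+\Re\int_0^t\langle\iota F,U\rangle,\\
\tfrac12\|V(t)\|^2&=\tfrac12\|V(0)\|^2+\Re\int_0^t\langle\iota(F+h),V\rangle,\\
\Re\langle U(t),V(t)\rangle&=\Re\int_0^t\big(\langle\iota(F+h),U\rangle+\langle\iota F,V\rangle\big).
\end{align*}
Adding the first two identities and subtracting the third yields
\[
\tfrac12\|U(t)-V(t)\|^2=\cW(t)+\tfrac12\|V(0)\|^2-\Re\int_0^t\langle\iota h,U-V\rangle .
\]
The number $M=\sup_{t\le T}\|U(t)-V(t)\|$ is finite by weak continuity. By \eqref{quasi}, the last integral is at most $CT^\beta\|J\|M$ in modulus. Hence
\begin{equation}\label{relative}
M^2\le C\big(T^{2\beta}\|J\|^2+\cW^*(T)\big).
\end{equation}
Let $\widetilde V$ be given by Lemma~\ref{lem-Huygens} for $\widetilde A$ and $\tu_f$. By \eqref{Huygens}, $\|u^0(T)-\Re\widetilde V(T)\|\le C\|J\|$. The fields of $V_{f,T}(T)$ and $\widetilde V(T)$ coincide outside $\Omega_3$, and their norms in $L^2(\Omega_3)$ are at most $CT^\beta\|J\|$. Thus \eqref{relative} implies \eqref{object-1}.

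\emph{Step 2: proof of \eqref{object-2}.} Take $\Phi(t)=\Theta V_{g,T}(T-t)$ in \eqref{weak}. Since $\Theta$ anticommutes with $iA$, and $w_{g,T}=w_g$ where $F\ne0$, we get
\[
[U(T),V_{g,T}(0)]=\int_0^Te^{-i\omega(T-t)}\Big(\int F(t)\cdot w_g^\dagger-\int u(t)\cdot(g+h_{g,T})^\dagger\Big)\,dt .
\]
Multiply by $2e^{i\omega T}/T$ and note that $\frac2T\int_0^Te^{i\omega t}F\,dt=f+O(1/T)\bar f$. By \eqref{Lorentz}, \eqref{quasi}, and \eqref{V-bounds},
\[
\Big|\int\Big(\frac2T\int_0^Te^{i\omega t}u\,dt-\tu_f\Big)\cdot g^\dagger\Big|\le C\Big(T^{\beta-1}\sup_{t\le T}\|U(t)\|+T^{-1}\|J\|\Big)\|g\| .
\]
By \eqref{V-bounds} and \eqref{relative}, $\sup_{t\le T}\|U(t)\|^2\le C(T\|J\|^2+\cW^*(T))$. This proves \eqref{object-2}.

\emph{Step 3: proof of \eqref{object-3}.} In this step $A$, $G$, and $\cH_*$ refer to the device together with the linear object, and $\Omega=\Omega_3$. On states that vanish near $D$, this operator agrees with the previous one. Hence \eqref{lift} remains valid for $w_{g,T}$. Likewise, $\Re G(t)\iota f$ restricted to the complement of $D$ is a solution outside $D$, and it is passive by conservation of energy. From \eqref{quasi},
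\[
\iota h_{g,1}=\iota h_{g,T}-i(A-\omega)(\widehat w_{g,T}-\widehat w_{g,1}),
\]
where $\widehat w_{g,T}-\widehat w_{g,1}\in D(A)$ has norm at most $CT^\beta\|g\|$. The spectral projection of $\iota h_{g,1}$ on $\{|\lambda-\omega|\le1/T\}$ therefore has norm at most $CT^{\beta-1}\|g\|$. Since $\beta<1/2$, summation over $T=2^k$ gives
\begin{equation}\label{half}
\big\||A-\omega|^{-1/2}\iota h_{g,1}\big\|\le C\|g\| .
\end{equation}

Let $Y$ be the projection of $\iota h_{f,1}$ onto $\cH_*$. By Lemma~\ref{lem-singular}, $Y$ vanishes outside $\Omega_3$. Since $G(t)\iota g\in\cH_*$, we have $[\iota h_{f,1},G(t)\iota g]=[Y,G(t)\iota g]$, and so
\[
[G(t)\iota f,\iota g]=[G(t)\iota(f+h_{f,1}),\iota g]-[Y,G(t)\iota(g+h_{g,1})]+[G(t)Y,\iota h_{g,1}] .
\]
We apply \eqref{Huygens} to the first two terms. Let $B=\operatorname{sgn}(A-\omega)|A-\omega|^{-1/2}$. By \eqref{def-G} and \eqref{half}, the third term equals
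\[
-i\big[(e^{-i\omega t}-e^{-itA})BY,\ |A-\omega|^{-1/2}\iota h_{g,1}\big].
\]
The states $\iota g$, $Y$, and $BY$ are in $\cH_*$. By \eqref{reciprocity} and \eqref{RL}, each of the three terms is bounded by $C\|J\|\|g\|$ and has the form $c_1e^{-i\omega t}+c_2+o(1)$. The coefficients of the sum are uniquely determined, so they are bounded linear forms in $g$. The hypothesis of Lemma~\ref{lem-strong} thus holds for some $u^\omega$ and $u^s$. Taking real parts and comparing with \eqref{object-2}, we find $u^\omega=\tu_f$. This proves \eqref{object-3}. \qed

\subsection{Proof of Proposition~\ref{pro-tube}}
We use the three-ball inequality of T. Nguyen and Wang \cite{NW}. For a Lipschitz, uniformly positive medium $m'$, there is $\tau\in(0,1)$ such that, for all small $r$, the solutions of $i(\cM-\omega m')z=h$ in $B_{8r}(x)$ satisfy
\begin{equation}\label{3balls}
\|z\|_{L^2(B_{3r}(x))}\le C_r\big(\|z\|_{L^2(B_r(x))}+\|h\|\big)^\tau\big(\|z\|_{L^2(B_{8r}(x))}+\|h\|\big)^{1-\tau}.
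\end{equation}
The case $h\ne0$ is reduced to $h=0$ by subtracting the solution of the impedance problem in $B_{8r}(x)$.

Set $O_r=\{\dist(\cdot,\Gamma)<r\}$. Fix $d_0$ so small that $O_{d_0}\Subset\Omega_3$ is a tubular neighborhood, $\Omega_2$ has interior tangent balls of radius $d_0$, and $m|_\Sigma$ has a Lipschitz, uniformly positive extension $m'$ to $O_{d_0}$ for which \eqref{3balls} holds when $r<d_0$. Choose $n$ with $(1-\tau^{32})^n\le\beta$, and set
\[
d=2^{-n-2}d_0,\qquad\rho=2^{-n-1}d,\qquad K_k=\{2^{-k}d\le\dist(\cdot,\Gamma)\le2^{k+1}d\}\quad(0\le k\le n).
\]

\emph{Step 1.} Let $z$ be a field in $\Omega_3\setminus\bar O_\rho$ that vanishes in $\Omega_2$, with $\|z\|_{L^2}\le T$ and $\|Lz\|_{L^2}\le1$. We claim that
\begin{equation}\label{partial}
\|z\|_{L^2(K_0)}\le CT^\beta .
\end{equation}
This is a version of the three-sphere inequality with partial data of \cite{Ng-3S}; here is a direct proof. Since $z=0$ in $\Omega_2$, we may replace $m$ by $m'$. Set $N_k=1+\|z\|_{L^2(K_k)}$.

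Let $x\in K_k$ with $k<n$. Let $y$ be the nearest point of $\Gamma$, $s=|x-y|$, and $r=s/20$. The circle of center $y$ and radius $s$ in the plane normal to $\Gamma$ contains $x$ and the point $x_0=y-s\nu(y)$, where $\nu$ is the outward normal to $\Omega_2$. Choose points $x_0,x_1,\dots,x_{32}=x$ on this circle with $|x_{i+1}-x_i|\le2r$. Then $z=0$ in $B_r(x_0)$, $B_r(x_{i+1})\subset B_{3r}(x_i)$, and $B_{8r}(x_i)\subset K_{k+1}$. Iterating \eqref{3balls} gives $\|z\|_{L^2(B_r(x))}\le CN_{k+1}^{1-\tau^{32}}$. Finitely many such balls cover $K_k$, so $N_k\le CN_{k+1}^{1-\tau^{32}}$. Since $N_n\le2T$, estimate \eqref{partial} follows.

\emph{Step 2.} Let $\tL w=0$ in $\Omega_3$, and fix $\chi\in C_c^\infty(O_{2d})$ with $\chi=1$ in $O_d$. In $\Sigma$, the field $h=L(\chi w)$ is supported in $K_0$, and $\|h\|_{L^2(\Sigma)}\le C\|w\|_{L^2(\Omega_3)}$. In $L^2(\Sigma\setminus\bar O_\rho;\C^6)^2$, consider the subspace formed by the restrictions of the pairs $(y,TLy)$ with $y\in C_c^\infty(\Omega_3\setminus\bar O_\rho)$.

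Let $(z_1,z_2)$ be a unit vector orthogonal to this subspace, extended by $0$ to $\Omega_2$. Since $L$ is formally skew-adjoint, $z=Tz_2$ satisfies $Lz=z_1$ in $\Omega_3\setminus\bar O_\rho$. By \eqref{partial}, the scalar product of $(z_1,z_2)$ with $(0,Th)$ is at most $CT^\beta\|w\|_{L^2(\Omega_3)}$ in modulus. This bounds the distance from $(0,Th)$ to the subspace. Hence there is $y$ with
\[
\|y\|_{L^2(\Sigma)}+T\|Ly-h\|_{L^2(\Sigma)}\le CT^\beta\|w\|_{L^2(\Omega_3)} .
\]
The field $v=\chi w-y$ equals $w$ in $\Sigma\cap O_\rho$ and has the properties required in Definition~\ref{def-quiet}. \qed

\section{Proof of Theorem~\ref{thm-sphere}}\label{sect-sphere}

We write $r=|x|$ and $(a)_q=a(a+1)\cdots(a+q-1)$, and we let $Y_n^k$, $|k|\le n$, be the orthonormal spherical harmonics. For $\ell\in\mathbb Z$, set
\[
\phi_\ell(r)=\sum_{q\ge0}\frac{(-\omega^2r^2/4)^q}{q!\,(\ell+3/2)_q}.
\]
Then $r^n\phi_nY_n^k$ and $r^{-n-1}\phi_{-n-1}Y_n^k$ solve the Helmholtz equation for $x\ne0$. Since $(\ell+3/2)_q$ is a product of distinct half-integers, its modulus is at least $1/4$. Hence the $\phi_\ell$ are bounded on bounded sets, uniformly in $\ell$. Moreover, $\phi_n\to1$ locally uniformly as $n\to+\infty$.

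If $\varphi=(\varphi_1,\varphi_2)$ solves the Helmholtz equation, then
\[
\cD\varphi=(\cM+\omega)(x\times\nabla\varphi_1,\ x\times\nabla\varphi_2)
\]
solves $\cM w=\omega w$. Conversely, by the multipole expansion \cite[Theorem 2.48]{KH}, every solution $w\in L^2(B_R)$ has the form
\begin{equation}\label{Debye}
w=\cD\varphi,\qquad\varphi=\sum_{n\ge1}\sum_{|k|\le n}a_n^k\,r^n\phi_n(r)Y_n^k,\qquad a_n^k\in\C^2,\quad|a_n^k|\le CR^{-n}\|w\|_{L^2(B_R)} .
\end{equation}
The bound follows from $(x\cdot E,x\cdot H)=i(\Delta_{\mS^2}\varphi_2,-\Delta_{\mS^2}\varphi_1)$.

\subsection{Proof of Assertion (1) of Theorem~\ref{thm-sphere}}
Assume that $x_0=r_0e_3$. The key point is that, near $x_0$, singular multipoles of degree close to $N$ reproduce any regular multipole of lower degree with exponential accuracy and at almost no cost.

\begin{lemma}\label{lem-extrapolation}
Let $0<\kappa<1$ and $M>0$. There is $\rho_0>0$, depending only on $r_0$, $\kappa$, and $M$, with the following property. For large $N$, $1\le n\le N$, and $|k|\le n$, there are numbers $c_l$, $N\le l\le(1+\kappa)N$, such that $\sum|c_l|\le e^{\kappa N}$ and
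\[
\Big|\Big(\frac r{r_0}\Big)^n\phi_n(r)Y_n^k-\sum_lc_l\Big(\frac{r_0}r\Big)^{l+1}\phi_{-l-1}(r)Y_l^k\Big|\le e^{-MN}\quad\text{in }B_{\rho_0}(x_0).
\]
\end{lemma}

\begin{proof}
We let the degree be complex, as in the Watson--Regge method, and extrapolate from negative to positive degrees. In spherical coordinates $(\theta,\psi)$, with $\theta\le\pi/2$, set
\[
X_\ell=e^{ik\psi}\tan^{|k|}(\theta/2)\sum_{q\ge0}\frac{(-\ell)_q(\ell+1)_q}{q!\,(1+|k|)_q}\sin^{2q}(\theta/2),\qquad\ell\in\C .
\]
This function is entire in $\ell$, it satisfies $X_{-\ell-1}=X_\ell$, and
\begin{equation}\label{X-bound}
|X_\ell|\le\Big(\sum_{q\ge0}\frac{(|\ell|+1)_q}{q!}\sin^q(\theta/2)\Big)^2=\big(1-\sin(\theta/2)\big)^{-2|\ell|-2}.
\end{equation}
For an integer $l\ge|k|$, it equals $|k|!\,\mathsf P_l^{-|k|}(\cos\theta)e^{ik\psi}$, where $\mathsf P$ is the Ferrers function \cite[(14.3.1)]{DLMF}. With a suitable choice of signs, we therefore have
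\[
X_l=q_lY_l^k,\qquad q_l^2=\frac{4\pi}{2l+1}\,\frac{|k|!^2\,(l-|k|)!}{(l+|k|)!}.
\]
The sequence $q_l$ is decreasing. The inverse of the last fraction is a trinomial coefficient, which is at most $9^l$. Hence $1/q_n\le Ce^{2N}$.

Choose $\eta\in(0,\kappa/4)$ with $3\eta\ln(3e/\eta)<\kappa$, and then $b\ge4$ with $(72e/(b\eta))^\eta\le e^{-M-4}$. By \eqref{X-bound}, there is $\rho_0$, depending only on $r_0$ and $b$, such that
\begin{equation}\label{type}
|(r/r_0)^\ell X_\ell|\le e^N\quad\text{in }B_{\rho_0}(x_0),\qquad\text{for }|\ell|\le bN .
\end{equation}
Set $K=\lceil\eta N\rceil$, so that $2K\le\kappa N$ for large $N$. For fixed $x\in B_{\rho_0}(x_0)$, consider the entire function
\[
g(\ell)=\Big(\frac r{r_0}\Big)^\ell X_\ell\,\frac{\pi_\ell(r)}{(n+3/2)_K},\qquad\pi_\ell(r)=\sum_{q=0}^K\frac{(-\omega^2r^2/4)^q}{q!}(\ell+3/2+q)_{K-q}.
\]
For integers $\ell$, the quotient $\pi_\ell/(\ell+3/2)_K$ is a partial sum of $\phi_\ell$, so
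\begin{equation}\label{truncation}
\big|\pi_\ell/(\ell+3/2)_K-\phi_\ell\big|\le C^K/K! .
\end{equation}
Since $(n+3/2)_K\ge K!\ge(\eta N/e)^K$, we have $|g(\ell)|\le Ce^N(2eb/\eta)^K$ for $|\ell|=bN$.

We interpolate $g$ at the $2K$ points $\ell_j=-N-1-j$, $0\le j<2K$. They satisfy $|\ell_j|\le2N$ and $|n-\ell_j|\le3N$. With $\lambda_j=\prod_{i\ne j}(n-\ell_i)/(\ell_j-\ell_i)$, the residue theorem gives
\[
g(n)-\sum_j\lambda_jg(\ell_j)=\frac1{2\pi i}\oint_{|\ell|=bN}\frac{g(\ell)}{\ell-n}\prod_j\frac{n-\ell_j}{\ell-\ell_j}\,d\ell .
\]
The modulus of the right-hand side is at most
\[
C(6/b)^{2K}e^N(2eb/\eta)^K=Ce^N\big(72e/(b\eta)\big)^K\le Ce^{-(M+3)N}.
\]
Set $\Lambda_j=\lambda_j(\ell_j+3/2)_K/(n+3/2)_K$. We have
\[
\sum_j|\lambda_j|\le\sum_j\frac{(3N)^{2K-1}}{j!\,(2K-1-j)!}\le\frac{(6N)^{2K}}{(2K)!}\le\Big(\frac{3e}\eta\Big)^{2K},\qquad
\frac{|(\ell_j+3/2)_K|}{(n+3/2)_K}\le\Big(\frac{2e}\eta\Big)^K .
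\]
Hence $\sum|\Lambda_j|\le(3e/\eta)^{3K}\le e^{\kappa N}$ for large $N$. The right-hand side of \eqref{truncation} decays faster than any exponential of $N$. Using \eqref{type}, we conclude that
\[
\Big|\Big(\frac r{r_0}\Big)^n\phi_nX_n-\sum_j\Lambda_j\Big(\frac r{r_0}\Big)^{\ell_j}\phi_{\ell_j}X_{N+j}\Big|\le Ce^{-(M+3)N}.
\]
Dividing by $q_n$ proves the lemma with $c_{N+j}=\Lambda_jq_{N+j}/q_n$.
\end{proof}

We now verify Definition~\ref{def-quiet}. It suffices to consider large $T$ and $\|w\|_{L^2(B_{r_3})}=1$. Set $M=\ln(r_3/r_2)$, $N=\lceil M^{-1}\ln T\rceil$, and $\beta_0=\beta_*(r_0)$. Up to constant factors,
\[
e^{MN}\sim T,\qquad(r_0/r_2)^N\sim T^{\beta_0},\qquad(r_0/r_3)^N\sim T^{\beta_0-1}.
\]
Write $w=\cD\varphi$ as in \eqref{Debye} with $R=r_3$. Then $\sum|a_n^k|r_0^n\le C$. Let $\varphi'$ be obtained from $\varphi$ by dropping the terms with $n>N$ and replacing each remaining term by its approximation from Lemma~\ref{lem-extrapolation}. Then $\varphi'$ solves the Helmholtz equation for $x\neq0$. For $r_2/2\le r\le2r_3$ and for small $\rho\le\rho_0/3$,
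\begin{align*}
\|\varphi'(r\,\cdot)\|_{L^2(\mS^2)}&\le Ce^{\kappa N}\max\big\{(r_0/r)^N,(r_0/r)^{(1+\kappa)N}\big\},\\
\|\varphi-\varphi'\|_{L^2(B_{3\rho}(x_0))}&\le Ce^{-MN}+CN\big((r_0+3\rho)/r_3\big)^N .
\end{align*}
Since $\beta>\beta_0$, we can choose small $\kappa$ and $s$, and then a small $\rho$, all depending only on $r_2$, $r_3$, $r_0$, and $\beta$, such that $B_{3\rho}(x_0)\subset B_{r_3-2s}\setminus\bar B_{r_2}$ and
\[
\|\varphi'\|_{L^2(B_{r_3+s}\setminus B_{r_2-s})}+T\|\varphi'\|_{L^2(B_{r_3+s}\setminus B_{r_3-2s})}+T\|\varphi-\varphi'\|_{L^2(B_{3\rho}(x_0))}\le CT^\beta .
\]
By interior estimates,
\begin{equation}\label{three}
\|\cD\varphi'\|_{L^2(\Sigma)}+T\|\cD\varphi'\|_{L^2(B_{r_3}\setminus B_{r_3-s})}+T\|w-\cD\varphi'\|_{L^2(B_{2\rho}(x_0))}\le CT^\beta .
\end{equation}
Fix $\chi_1\in C_c^\infty(B_{r_3})$ equal to $1$ in $B_{r_3-s}$, and $\chi_2\in C_c^\infty(B_{2\rho}(x_0))$ equal to $1$ near $\bar B_\rho(x_0)$. Set
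\[
v=\chi_1\cD\varphi'+\chi_2(w-\cD\varphi')\quad\text{in }\Sigma .
\]
Then $v=w$ near $\bar B_\rho(x_0)$ and $v=0$ near $\partial B_{r_3}$. Moreover, $|Lv|\le|\nabla\chi_1||\cD\varphi'|+|\nabla\chi_2||w-\cD\varphi'|$. The conclusion follows from \eqref{three}. \qed

\subsection{Proof of Assertion (2) of Theorem~\ref{thm-sphere}}
In this proof the constants may depend on $J$ and on the object. Set $\gamma_Du=(\gamma\one_DE,0)$. The state in the whole space solves $\partial_tU+iAU+\iota\gamma_Du=\iota F$. The homogeneous evolution is a contraction, and the object is passive. Let $w$ be the time-harmonic field with the object but without the lens, that is, the radiating solution of $i(\cM-\omega)w+\gamma_Dw=f$.

We claim that the far field pattern $w_\infty$ of $w-\tu_f$ is not zero. Otherwise, by Rellich's lemma and analyticity, $w=\tu_f$ for $|x|>\max_D|x|$. The Poynting flux of $w$ through a sphere in $B_{r_3}$ enclosing $D$ would then vanish, and hence $\gamma_Dw=0$. Thus $w=\tu_f$, and its electric field would vanish in $D$. By analyticity, $\tu_f=0$ in $B_{r_3}$, contrary to the hypothesis.

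Choose $r_0$ with $r_*<r_0<\min_D|x|$, and $\beta$ with $1-\beta_*(r_0)<\beta<1/2$. Let $N$ be as above. Expand $w$ in $B_{r_0}$ as in \eqref{Debye}, and let $z$ be the entire solution formed by the terms with $n\le N$. A truncation at such a logarithmic degree is also used in \cite{KLSW}. For small $s>0$,
\[
\|z\|_{L^2(B_{r_3})}\le C\Big(\frac{r_3+s}{r_0}\Big)^N\le CT^\beta,\qquad\|w-z\|_{L^2(B_{r_2+s})}\le C\Big(\frac{r_2+2s}{r_0}\Big)^N\le CT^{\beta-1}.
\]
Fix $\chi\in C_c^\infty(B_{r_2+s})$ equal to $1$ near $\bar B_{r_2}$. Let $w_T$ equal $w-\chi(w-z)$ outside $B_{r_2}$ and $\mathcal Rz$ in $B_{r_2}$. Then
\[
Lw_T+\gamma_Dw_T=f+h,\qquad\|w_T\|_{L^2(B_{R_0})}+T\|h\|\le CT^\beta .
\]
Let $V$ be given by Lemma~\ref{lem-Huygens} for $\widehat w_T$. Then $\Re V$ solves the equation of $U$ with the additional source $\Re(e^{-i\omega t}h)$, and $\|V(0)\|\le CT^\beta$. By contraction, $\|U(T)-\Re V(T)\|\le CT^\beta$. Applying Lemma~\ref{lem-Huygens} to $\tu_f$ in vacuum as well, we obtain
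\[
\big\|u(T)-u^0(T)-\Re\big(e^{-i\omega T}(w-\tu_f)\big)\big\|_{L^2(B_T\setminus B_{R_0})}\le CT^\beta=o(\sqrt T).
\]
Since $w-\tu_f=r^{-1}e^{i\omega r}w_\infty+O(r^{-2})$, it follows that
\[
T^{-1}\|u(T)-u^0(T)\|^2_{L^2(B_T\setminus B_{R_0})}\to\tfrac12\|w_\infty\|^2_{L^2(\mS^2)}>0 .
\]
Thus the object scatters at the same rate as in the absence of the lens. \qed

\begin{remark}\label{rem-sharp}
Let $r_2<|x_0|<r_*$. No ball centered at $x_0$ is quiet of an order $\beta<\beta_*(|x_0|)$. Indeed, choose $r_0<|x_0|$ and $\beta'$ with $\beta<\beta'<\beta_*(r_0)$. Take $J=0$, and let the object be a prescribed source $\Re(e^{-i\omega t}j)$, where $j$ is an electric current in the part of the ball outside $B_{r_0}$ and $\tu_j$ has a nonzero far field. The preceding construction, applied to $w=\tu_j$ with $\gamma=0$, gives $\cW^*(T)\le CT^{2-2\beta'}$. The right-hand side of \eqref{object-2} then tends to $0$. By Theorem~\ref{thm-LAP}, the left-hand side does not.
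\end{remark}

\end{document}
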